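\documentclass[12pt,a4paper]{report}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\I}{\mathrm{i}}
\newcommand{\tr}{\triangleright}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Lor}{\mathcal{L}}
\newcommand{\Hil}{\mathcal{H}}
\newcommand{\Fock}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Proj}{\mathbb{P}}
\newcommand{\Int}{{\textstyle\int}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\diag}{diag}
\newtheorem{Definition}{Definition}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\LARGE\bfseries Finite Quantum Fields on\\[1ex] $q$-Minkowski Space}
\\[1cm]
{\bfseries Abstract}
\end{center}
Interacting quantum fields are constructed on the forward cone of
$q$-Minkowski space for every $q>1$. The massless scalar representation of
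the $q$-Poincar\'e algebra is shown to contain a unique normalizable family
of plane waves. Their two-point function is computed in closed form. It is
finite at coinciding points, and its antisymmetric part is supported on the
light cone. The braiding of the $q$-Lorentz algebra is converted into a
unitary action of the permutation groups, which yields covariant Bose and
Fermi Fock spaces. For Bose and for infinite statistics, the wave equation
with any polynomial self-coupling is solved by Hermitian, $q$-Lorentz
covariant operators, non-perturbatively and without cutoff or counterterms.
For infinite statistics, canonical commutation relations and causality are
proved at all couplings, and for the normal ordered cubic interaction the
initial data are moved to the light cone. Translations are implemented on
one-particle states only.

\tableofcontents

\chapter*{Introduction}
\addcontentsline{toc}{chapter}{Introduction}

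\paragraph{Motivation}
Quantum field theory diverges because fields are multiplied at one point.
A lattice removes the divergences but destroys Lorentz symmetry.
$q$-Minkowski space \cite{CSSW} promises a way out. Its coordinates have
discrete spectra \cite{CW}, and yet it carries an exact action of the
$q$-Lorentz and $q$-Poincar\'e algebras \cite{PW90,OSWZ}. The hope that such
a deformation makes field theory finite \cite{Majid} has driven much of the
work on this space.

The evidence from other quantum spaces is mixed. Divergences persist on the
quantum plane \cite{CDP}. On the quantum 2-sphere the tadpole of braided
Euclidean perturbation theory is finite \cite{Oeckl}, and fields on the
$q$-deformed fuzzy sphere have been quantized by a Drinfeld twist
\cite{GMS}. The finite four-dimensional theory of \cite{BDFP03} gives up
Lorentz invariance. To our knowledge, no interacting field operator has been
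constructed on $q$-Minkowski space.

\paragraph{Aims}
Blohmann's thesis \cite{Blo01} divides the construction of a $q$-deformed
relativistic quantum theory into three steps: particles, wave equations, and
fields built from symmetrized states. It treats the first two. In a sequel
\cite{Blo03} he proposed the finiteness of the free propagator as a test of
$q$-regularization. Three problems stand between these results and an
interacting theory.
\begin{enumerate}
\item[(i)] The free wave equation has been solved by power series
\cite{BB}. A field operator requires solutions with values in the Hilbert
space of the particle.
\item[(ii)] The flip of two particles does not commute with the $q$-Lorentz
algebra, and the braiding which replaces it is not an involution.
Permutations obtained from a Drinfeld twist \cite{FS} depend on all
particles at once.
\item[(iii)] Fields have to be multiplied at one point, and the resulting
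dynamics has to respect the light cone.
\end{enumerate}
We address these problems for a scalar field in the interior of the forward
cone.

\paragraph{Results}
We prove the following for every $q>1$.
\begin{itemize}
\item The free two-point function is finite everywhere on this lattice. It
is given by an elementary formula and obeys Huygens' principle
(Theorem~\ref{th:free}).
\item Bose and Fermi statistics are compatible with $q$-Lorentz symmetry
(Theorem~\ref{th:stat}).
\item Every polynomial self-coupling defines a covariant interacting field
with finite, positive Wightman functions (Theorem~\ref{th:int}).
\item For infinite statistics this field is canonical and causal
(Theorem~\ref{th:causal}). For the normal ordered cubic interaction it
exists with incoming data on the light cone, for all values of mass and
coupling (Theorem~\ref{th:cone}). The undeformed cubic theory needs an
infinite mass renormalization.
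\end{itemize}

Chapter~\ref{ch:cone} sets up the geometry. Each hyperboloid is the discrete
quantum group dual to $SU_q(2)$. Its diagonal embedding is an isometry, so
that fields can be multiplied at a point.

In chapter~\ref{ch:free} we find the plane waves. They are made of the
$q$-Bessel functions of \cite{KS}, whose use as momentum eigenfunctions in
one dimension goes back to \cite{HSSWW}. They decay faster than any power of
the energy. This decay is the regularization.

Chapter~\ref{ch:stat} treats statistics. We order the particles by a
continuous Lorentz invariant and let the order decide between the braiding
and its inverse. The idea of such an ordering is taken from the theory of
anyons \cite{LM,GM}.

In chapter~\ref{ch:int} we solve the field equation for operators, in the
manner of Yang and Feldman. This method was advocated for non-commutative
spacetime in \cite{BDFP02}. With infinite statistics \cite{Greenberg} it
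gives, for $q=1$, the formal master field of the planar limit \cite{AV}. The
form of the canonical relations that we use is known from that limit
\cite{HS} and from the dual systems of free probability \cite{Voiculescu}.

\paragraph{Outlook}
Our results stop short of a full $q$-Poincar\'e invariant theory. The
symmetry of the multi-particle theory is the $q$-Lorentz algebra, for which
no inhomogeneous quantum group in the sense of \cite{PW96} exists. The
spacelike region is not treated. For the interacting Bose field we prove a
causal domain of dependence, but no commutation relations. For interactions
of degree four and higher the initial data are given at a positive proper
time. Scattering, fields with spin, and the limit $q\to1$ of the interacting
theory remain open.

\paragraph{Notation}
We follow the conventions of \cite{Blo01}. Thus $q>1$, $\lambda=q-q^{-1}$,
and $[j]=(q^j-q^{-j})/\lambda$. The spin-$j$ representation of
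$\mathcal{U}_q(\mathrm{su}_2)$ is $D^j$. The group-like generator $K$ has
the eigenvalue $K_a=q^{2a}$ on the vector of weight $a$. Coproducts are
written $h_{(1)}\otimes h_{(2)}$. Scalar products are linear in the second
argument.

\chapter{The Forward Cone of $q$-Minkowski Space}
\label{ch:cone}

\section{The $q$-Lorentz Algebra and its Braiding}

The $q$-Lorentz algebra $\Lor$ is the quantum double of the rotations
$\mathcal{U}_q(\mathrm{su}_2)$ and the boosts $SU_q(2)^{\mathrm{op}}$. We
recall the facts that we need from \cite{PW90,Blo01,VY}.

For every integer $d\geq0$ there is a unitary matrix $B^{(d)}$ of boosts,
indexed by an orthonormal weight basis of $D^{d/2}$. We omit $d$ when it is
clear from the context. The entries of these matrices form a basis of the
boosts and satisfy
\begin{equation}
\Delta(B^a{}_c)=\sum_b B^a{}_b\otimes B^b{}_c\,,\qquad
\varepsilon(B^a{}_b)=\delta^a_b\,,\qquad S(B^a{}_b)=(B^b{}_a)^*\,.
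\end{equation}
$S^2$ multiplies each entry by a positive number. Every element of $\Lor$ is
a sum of products of a boost and a rotation, in this order.

A unitary representation of $\Lor$ is a Hilbert space $\Hil$ which is an
orthogonal sum of spaces $D^j$, with a $*$-representation of $\Lor$ on the
vectors of bounded spin. The boosts are then bounded operators. The cross
relations say that
\begin{equation}
\label{eq:halfbraid}
\Hil\otimes D^{d/2}\longrightarrow D^{d/2}\otimes\Hil\,,\qquad
\xi\otimes|b\rangle\longmapsto\sum_a|a\rangle\otimes B^a{}_b\,\xi
\end{equation}
intertwines the rotations. Applying~\eqref{eq:halfbraid} to each irreducible
component of the second factor of $\Hil\otimes\Hil$ defines the braiding
$c$. It is unitary, commutes with $\Lor$, and satisfies the braid relation.
For bounded $\Lor$-intertwiners $L$, $L'$ we have
$c\,(L\otimes L')=(L'\otimes L)\,c$.

\section{Functions on a Hyperboloid}

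\subsection{Shells and the Invariant Integral}

Our test functions form the algebraic direct sum
\begin{equation}
\A:=\bigoplus_{n\geq0}\End(D^{n/2})\,.
\end{equation}
We call the $n$-th summand the $n$-th shell, its unit $1_n$, and $o:=1_0$
the origin. Any sequence $f=(f_n)$ defines an operator $f_Y$ on every
finite-dimensional representation $Y$ of the rotations, acting as $f_n$ on
each copy of $D^{n/2}$. Rotations act on $\A$ by the adjoint action. The
action of the boosts and the integral are
\begin{equation}
(B^a{}_b\tr f)_Y=\langle a|f_{D^{d/2}\otimes Y}|b\rangle\,,\qquad
\Int f:=\sum_n[n+1]\Tr(Kf_n)\,.
\end{equation}
It is known that $\A$ is an $\Lor$-module $*$-algebra and that the integral
is invariant \cite{PW90}. Hence $\langle f,g\rangle:=\int f^*g$ defines a
unitary representation.

For $\tau>0$ the coordinates $X_0=\tau W$, $X_A=-\lambda\tau J_A$, made of
the Casimir $W$ and the angular momenta $J_A$, satisfy the relations of
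$q$-Minkowski space covariantly, with $X^2=\tau^2$ \cite[Sec.~3.2]{Blo01}.
We have $X_0-X_3=\tau K$, and $X_0=\tau(q^{n+1}+q^{-n-1})/[2]$ on the $n$-th
shell. The hyperboloids of proper time $\tau=q^k$, $k\in\mathbb{Z}$, form
the forward cone of the lattice of Cerchiai and Wess \cite{CW}.

The operator $o_{D^{d/2}\otimes Y}$ projects onto the invariant vectors. For
irreducible $Y$ such a vector exists only if $Y=D^{d/2}$, and it is then a
non-degenerate tensor. Thus the elements $B^{(d)a}{}_b\tr o$ form a basis of
the $d$-th shell. A partial $q$-trace of the projection gives
\begin{equation}
\label{eq:td}
t_d\tr o=\frac{1_d}{[d+1]}\,,\qquad t_d:=\sum_aK_a^{-1}B^{(d)a}{}_a\,.
\end{equation}
So $b\mapsto b\tr o$ is a bijection from the boosts onto $\A$. Since $o$ is
rotation invariant, and $1_d$ spans the rotation invariant part of its
shell, we obtain two principles.
\begin{itemize}
\item[(a)] For every rotation invariant vector $w$ of an $\Lor$-module there
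is exactly one intertwiner from $\A$ that maps $o$ to $w$.
\item[(b)] An invariant bilinear or sesquilinear form on $\A$ is determined
by its values on the pairs $(1_d,o)$.
\end{itemize}

\subsection{The Wave Operator}

Summation over the points at distance $d$ is the operator
\begin{equation}
(T_df)_Y:=(\mathrm{id}\otimes\Tr)\bigl((1\otimes K)f_{Y\otimes D^{d/2}}\bigr)
\,,\qquad T:=T_1\,.
\end{equation}
It commutes with the boosts, which act on the other side of $Y$. It commutes
with the rotations by invariance of the $q$-trace, and it commutes with $*$.
The Clebsch-Gordan series gives $TT_d=T_{d+1}+T_{d-1}$, and shows that $T_d$
connects the shells $n$, $n'$ only if $|n-n'|\leq d\leq n+n'$. As
in~\eqref{eq:td}, $T_do=1_d/[d+1]$.

The invariant forms $\int g\,Tf$ and $\int(Tg)f$ both take the value
$[2]\delta_{d,1}$ at $(g,f)=(1_d,o)$. By (b) they are equal. The vectors
$T_do$ are orthonormal, so the recursion implies $\|T^ro\|\leq2^r$. For
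$f=b\tr o$ we get $\|T^rf\|\leq\|b\|2^r$. Since $T$ is symmetric,
$\|Tf\|^{r}\leq\|f\|^{r-1}\|T^rf\|$ whenever $r$ is a power of two. Hence
$\|T\|\leq2$. Finally, $T_d$ is the Chebyshev polynomial $U_d(T/2)$. We
summarize:

\begin{Proposition}
\label{th:T}
The $T_d$ are Hermitian $\Lor$-intertwiners with
$\int g\,T_df=\int(T_dg)f$ and $\|T_d\|\leq d+1$. The vectors
$T_do=t_d\tr o$ are orthonormal.
\end{Proposition}

The wave operator on the forward cone is
\begin{equation}
(\Box\phi)(\tau):=\frac{[2]^2}{\lambda^2\tau^2}
\bigl(q\,\phi(q\tau)+q^{-1}\phi(q^{-1}\tau)-T\phi(\tau)\bigr)\,.
\end{equation}
Since $K$ is group-like, $TK^l=(q^{l+1}+q^{-l-1})K^l$. Therefore
\[
\Box\,(X^2)^a(X_0-X_3)^l=[2]^2[a][a+l+1]\,(X^2)^{a-1}(X_0-X_3)^l\,.
\]
These monomials generate the $q$-Minkowski algebra as an $\Lor$-module. The
formula is that of the $q$-d'Alembertian \cite{OSWZ}, up to a constant and a
power of the scaling operator.

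\section{Fields and their Products}

\begin{Definition}
Let $\mathcal{D}$ be an invariant space of vectors of bounded spin in a
unitary representation of $\Lor$. A field on a hyperboloid is a linear map
$\Phi$ from $\A$ to the operators on $\mathcal{D}$ such that
\begin{equation}
h\,\Phi(f)=\Phi(h_{(1)}\tr f)\,h_{(2)}\,,\qquad h\in\Lor\,.
\end{equation}
It is Hermitian if $\Phi(f)^*=\Phi(f^*)$ on $\mathcal{D}$.
\end{Definition}

The multiplication of $\A$ is an intertwiner. So is its adjoint, which we
write as $f\mapsto f_{[1]}\otimes f_{[2]}$. On the matrix units of the
$n$-th shell it is given by
\begin{equation}
e_{ab}\longmapsto\frac1{[n+1]}\sum_cK_c^{-1}\,e_{ac}\otimes e_{cb}\,.
\end{equation}
This map is coassociative. It is an isometry because $\Tr K^{-1}=[n+1]$. We
read off
\begin{equation}
\label{eq:frob}
f_{[1]}\Int f_{[2]}g=fg\,,\qquad
\bigl(\Int gf_{[1]}\bigr)f_{[2]}=gf\,,\qquad
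(f^*)_{[1]}\otimes(f^*)_{[2]}=f_{[2]}^*\otimes f_{[1]}^*\,.
\end{equation}
The pointwise product of two fields is now the finite sum
\begin{equation}
(\Phi\Psi)(f):=\Phi(f_{[1]})\Psi(f_{[2]})\,.
\end{equation}
It is again a field. The product is associative and has the unit
$f\mapsto\int f$. We also put $(T_d\Phi)(f):=\Phi(T_df)$. If $\Phi$ is
Hermitian, then so are $T_d\Phi$ and, by~\eqref{eq:frob}, all real
polynomials in $\Phi$. At the origin, $(\Phi\Psi)(o)=\Phi(o)\Psi(o)$.

\chapter{The Free Particle}
\label{ch:free}

\section{The Massless Scalar Representation}

The momenta generate a copy of the $q$-Minkowski algebra. $P_0$ is central,
$P_0$ and $P_3$ are Hermitian, $P_+^*=-qP_-$, and
\begin{gather*}
q^{-1}P_-P_3-qP_3P_-=-\lambda P_-P_0\,,\qquad
q^{-1}P_3P_+-qP_+P_3=-\lambda P_+P_0\,,\\
P_-P_+-P_+P_-=\lambda P_3(P_3-P_0)\,.
\end{gather*}
We impose $P^2=P_0^2+q^{-1}P_-P_++qP_+P_--P_3^2=0$. The spin-$\frac12$
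boosts act by the $*$-homomorphism $\beta(p)=(B^a{}_b\tr p)$ into
$2\times2$-matrices. With $\pi:=P_0-P_3$ we have \cite[Sec.~3.1]{Blo01}
\begin{gather}
\beta(P_0)=\frac{[4]}{[2]^2}P_0+\frac{\lambda}{[2]}\Sigma\,,\qquad
\beta(\pi)=\diag(q^{-1},q)\,\pi\,,\\
\Sigma:=\begin{pmatrix}q^{-1}P_3&q^{-\frac12}[2]^{\frac12}P_+\\
-q^{\frac12}[2]^{\frac12}P_-&-qP_3\end{pmatrix}.\notag
\end{gather}
The relations give $\Sigma^2+\lambda P_0\Sigma=P_0^2$. For $P_0\neq0$ the
matrix $\Pi:=(q+\Sigma/P_0)/[2]$ is therefore a projection, and
$\beta(P_0)=qP_0\Pi+q^{-1}P_0(1-\Pi)$. Hence
\begin{equation}
\label{eq:beta}
\beta\bigl(e(P_0)\bigr)=e(qP_0)\,\Pi+e(q^{-1}P_0)\,(1-\Pi)
\end{equation}
for polynomials $e$.

Setting $P_0=E_n:=q^n/\lambda$ yields a standard quantum sphere
$\mathcal{S}_n$. It contains every integer spin once and has a unique
rotation invariant state $\omega_n$, which is faithful \cite{Podles}.
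Invariance gives $\omega_n(P_A)=0$. It also makes $\omega_n(P_AP_B)$
proportional to the 3-metric, so that $\omega_n(P_3^2)=E_n^2/[3]$.
By~\eqref{eq:beta}, a boost connects each energy with only finitely many
others. On finitely many energies any function is a polynomial. Thus the
action of $\Lor$ and Eq.~\eqref{eq:beta} pass to the $*$-algebra
$\bigoplus_{n\in\mathbb{Z}}\mathcal{S}_n$.

We claim that $I:=\sum_nq^{2n}\omega_n$ is invariant. It remains to show
$I(\beta(x))=I(x)1$ for $x\in\mathcal{S}_n$. By~\eqref{eq:halfbraid}, the
map $x\otimes v\mapsto I(\beta(x))v$ intertwines the rotations. It therefore
vanishes on all spins above one, and it suffices to check $x=1$ and $x=\pi$.
The matrix $\beta(x)$ has the component $\Pi\beta(x)$ at energy $E_{n-1}$
and the component $(1-\Pi)\beta(x)$ at energy $E_{n+1}$. For $x=1$ we use
$\omega_m(\Pi)=q/[2]$ and get $q^{2n}(q^{-2}q+q^2q^{-1})/[2]=q^{2n}$. For
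$x=\pi$ we use
\[
\omega_m(\Pi\pi)=E_m\,Q\,,\qquad
Q:=\frac1{[2]}\diag\Bigl(q-\frac{q^{-1}}{[3]},\;q+\frac{q}{[3]}\Bigr)\,,
\]
and $q^3-q^{-3}=\lambda[3]$ to get
\[
I(\beta(x))=q^{2n}E_n\bigl(q^{-3}Q+q^3(1-Q)\bigr)\diag(q^{-1},q)
=q^{2n}E_n\,.
\]
This proves the claim.

Let $\Hil$ be the completion of $\bigoplus_n\mathcal{S}_n$ with respect to
$I(x^*y)$. It is a unitary representation of $\Lor$, on which the momenta
act by multiplication. This is the massless scalar representation of the
$q$-Poincar\'e algebra. Its rotation invariant vectors are the functions
$e(P_0)$ with $\sum_nq^{2n}|e(E_n)|^2<\infty$. Rescaling the momenta by $q$
defines, after normalization, a unitary bilateral shift $\Lambda$ on $\Hil$
which commutes with $\Lor$.

\section{Plane Waves}

A free field creates a particle at each point. On the time axis it is thus
described by rotation invariant vectors $w(\tau)\in\Hil$,
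$\tau\in q^{\mathbb{Z}}$, and principle (a) determines it elsewhere.

We have to impose $\partial_\mu w=\I P_\mu w$. The four test functions
$B^a{}_b\tr o$ span the first shell and have the integrals $\delta^a_b$. So
the four lattice derivatives at the origin are the differences
$B^a{}_bw(q\tau)-\delta^a_bw(\tau)$. The four momenta are the entries of
$qP_0+\Sigma$. Accordingly, we require at each energy
\begin{equation}
\label{eq:transl}
B^a{}_b\,w(q\tau)-\delta^a_b\,w(\tau)
=\I\,\frac{q\lambda\tau}{[2]}\,(qP_0+\Sigma)^a{}_b\,w(q\tau)\,.
\end{equation}
The right hand side is $\I q\lambda\tau P_0\Pi\,w(q\tau)$. Write
$w(\tau)=e_\tau(P_0)$ and insert~\eqref{eq:beta}. The coefficient of
$1-\Pi$ gives $e_{q\tau}(q^{-1}E)=e_\tau(E)$, so that
$e_{q^k}(E_n)=:e_{n+k}$ depends on $n+k$ only. The coefficient of $\Pi$
gives $e_{n+1}-e_{n-1}=\I q^ne_n$. This is the Schr\"odinger equation
\[
\frac{w(q\tau)-w(q^{-1}\tau)}{\lambda\tau}=\I P_0\,w(\tau)\,.
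\]
With $e_n=\I^nf_n$ it becomes
\begin{equation}
\label{eq:rec}
f_{n+1}+f_{n-1}=q^nf_n\,.
\end{equation}
By Sec.~\ref{sec:apprec}, the solutions with $\sum_nq^{2n}|f_n|^2<\infty$
form a line. It is spanned by a real solution which is $O(q^{-n^2/2})$ for
$n\to+\infty$ and satisfies
\begin{equation}
\label{eq:asym}
f_n=\alpha\cos(\tfrac{\pi}{2}n+\theta)+o(1)\,,\qquad n\to-\infty\,.
\end{equation}
We normalize it by $\sum_nq^nf_n^2=\frac12$.

The $q$-trace $\sum_aK_a^{-1}\Pi^a{}_a$ equals $q$. Hence~\eqref{eq:beta}
gives $t_1w(\tau)=qw(q\tau)+q^{-1}w(q^{-1}\tau)$, which is the wave
equation. Let $u_k:\A\to\Hil$ be the intertwiner with $u_k(o)=q^kw(q^k)$.
Then
\begin{equation}
\label{eq:wave}
u_kT=u_{k+1}+u_{k-1}\,,\qquad u_kT_d=\sum_{i=0}^du_{k-d+2i}\,,
\end{equation}
because these intertwiners agree at $o$.

\section{The Two-Point Function}

We begin on the time axis, where
\[
G_j:=\langle u_k(o),u_{k+j}(o)\rangle=(\I q)^j\sum_nq^{2n}f_nf_{n+j}\,.
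\]
Put $L_j:=\sum_nq^nf_nf_{n+j}$. Replacing $q^nf_n$ by means
of~\eqref{eq:rec} gives
\begin{equation}
\label{eq:GL}
G_j=(\I q)^j\,(q^{-1}L_{j-1}+qL_{j+1})\,.
\end{equation}
The Wronskian $D_n:=f_nf_{n+j+1}-f_{n+1}f_{n+j}$ satisfies
$D_n-D_{n-1}=(q^j-1)q^nf_nf_{n+j}$. It tends to zero for $n\to+\infty$. For
$n\to-\infty$ it tends to $-\alpha^2\sin(\pi j/2)$ by~\eqref{eq:asym}.
Summation over $n$ yields
\[
L_j=\frac{\alpha^2\sin(\pi j/2)}{q^j-1}\quad(j\neq0)\,,\qquad L_0=\tfrac12\,.
\]
Inserting this in~\eqref{eq:GL}, we find $G_{\pm1}=\pm\I/2$, and $G_j=0$ for
all other odd $j$. For even $j$ we find
\begin{equation}
\label{eq:Geven}
G_j=\frac{\alpha^2}{q^{j+1}-1}-\frac{\alpha^2}{q^{j-1}-1}
=\frac{\gamma}{[2]-q^j-q^{-j}}\,,\qquad\gamma:=\lambda\alpha^2\,.
\end{equation}
Since $G_0>0$, we have $\gamma>0$.

Away from the axis, Eq.~\eqref{eq:wave} gives
\[
G_{j,d}:=\langle u_k(T_do),u_{k+j}(o)\rangle=G_{j-d}+G_{j-d+2}+\dots+G_{j+d}\,.
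\]
If $j+d$ is even, this sum telescopes by~\eqref{eq:Geven}. If $j+d$ is odd,
it vanishes unless it contains exactly one of the terms $G_{\pm1}$, which
happens for $j=\pm(d+1)$. By principle (b) and the orthonormality of the
$T_do$, these numbers determine all scalar products. We arrive at

\begin{Theorem}
\label{th:free}
Eq.~\eqref{eq:transl} has a non-zero solution in $\Hil$, unique up to a
factor. It solves the wave equation. With the above normalization,
\begin{equation}
\langle u_kf,u_{k+j}g\rangle=\langle f,\G_jg\rangle\,,\qquad
\G_j:=\sum_{d\geq0}G_{j,d}T_d\,,
\end{equation}
where only finitely many terms contribute for given $f,g\in\A$, and
\begin{equation}
G_{j,d}=\begin{cases}
\dfrac{\gamma\,[d+1]}{q^{d+1}+q^{-d-1}-q^j-q^{-j}}\,,&j+d\text{ even}\,,\\[2ex]
\pm\I/2\,,&j=\pm(d+1)\,,\\
0\,,&\text{else}\,.
\end{cases}
\end{equation}
In particular, $\G_j-\G_{-j}=\I\,T_{j-1}$ for $j\geq1$.
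\end{Theorem}

Let us compare this with the undeformed case. Between the origin of the
hyperboloid $\tau$ and the $d$-th shell of the hyperboloid $\tau'=q^j\tau$,
the first line describes the kernel
\[
\frac{\gamma}{[2]\,\tau X_0'-\tau^2-\tau'^2}\,.
\]
Its denominator is the $q$-analogue of $-(x-x')^2$. The separation is thus
spacelike for $d\geq|j|$ and lightlike for $d=|j|-1$. The pole on the light
cone falls on sites of the other parity, where it is replaced by the finite
value of the commutator. At coinciding points the kernel equals
$G_0/\tau^2$, with $G_0=\gamma/([2]-2)$.

The constant has the expected size. With $\ell:=\ln q$, our integral
measures volume in units of $4\pi\ell^3$ and a time step has the length
$\ell\tau$. So our normalization corresponds to $\hbar=4\pi\ell^2$. The real
part of the kernel occupies half of the sites. By Sec.~\ref{sec:appgamma},
its mean coefficient $\gamma/2$ is asymptotic to the undeformed value
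$\hbar/4\pi^2$ as $q\to1$.

\chapter{Statistics}
\label{ch:stat}

\section{From Braids to Permutations}

In this section $\Hil$ is any unitary representation of $\Lor$ with a
\emph{label}. By this we mean a bounded self-adjoint operator $L$ which
commutes with $\Lor$ and has no eigenvalues.

The massless particle has the label $\Lambda+\Lambda^{-1}$. A massive
particle of any spin has a label, too. It is induced from the rotations
\cite[Sec.~4.2]{Blo01} and is therefore contained in the regular
representation of the $q$-Lorentz group. The latter is a direct integral of
principal series representations with a measure that is absolutely
continuous in their continuous parameter \cite{BR}. This parameter is
central and serves as a label.

Let $L_i$ be the label of the $i$-th factor of $\Hil^{\otimes N}$. A product
of measures without atoms gives no weight to the diagonals. Hence
$\Hil^{\otimes N}$ is the orthogonal sum of $N!$ joint spectral subspaces,
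one for each ordering of $L_1,\dots,L_N$. We call them chambers. They are
invariant under $\Lor$. For $N=2$ the braiding exchanges the two chambers,
and we define the unitary intertwiner
\begin{equation}
\sigma:=\begin{cases}c&\text{on }L_1<L_2\,,\\
c^{-1}&\text{on }L_1>L_2\,.\end{cases}
\end{equation}

Let $\sigma_i$ and $c_i$ act on the factors $i$, $i+1$, and let $s_i$ be the
corresponding transposition. For a permutation $p$ with reduced word
$s_{i_1}\cdots s_{i_r}$ we put $c_p:=c_{i_1}\cdots c_{i_r}$. By the braid
relations this does not depend on the word. Let $\Hil^N_<$ be the chamber
$L_1<\dots<L_N$. Then $c_p\Hil^N_<$ is the chamber in which the $m$-th
smallest label sits at the position $p(m)$.

If $L_i<L_{i+1}$ on this chamber, then $s_ip$ is longer than $p$. In this
case $\sigma_i=c_i$ and $c_ic_p=c_{s_ip}$. Otherwise $s_ip$ is shorter,
$\sigma_i=c_i^{-1}$, and $c_p=c_ic_{s_ip}$. In both cases
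\[
\sigma_i\,c_p\,\xi=c_{s_ip}\,\xi\,,\qquad\xi\in\Hil^N_<\,.
\]
The unitary map $p\otimes\xi\mapsto c_p\xi$ from
$\ell^2(S_N)\otimes\Hil^N_<$ onto $\Hil^{\otimes N}$ therefore turns the
$\sigma_i$ into the regular representation of $S_N$. Both the symmetric and
the antisymmetric tensors are identified with $\Hil^N_<$. The same
identification holds for the ordinary flip.

Finally, $L$ preserves the space of rotation invariant vectors. On its
tensor square, Eq.~\eqref{eq:halfbraid} with $d=0$ shows that $c$ is the
flip. We summarize:

\begin{Theorem}
\label{th:stat}
Let $\Hil$ carry a label. Then the $\sigma_i$ generate a unitary
representation of $S_N$ on $\Hil^{\otimes N}$ which commutes with the
$q$-Lorentz algebra. Its symmetric and antisymmetric subspaces are unitarily
identified with the ordinary ones. On products of rotation invariant vectors
it is the ordinary action of $S_N$.
\end{Theorem}

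\section{Fock Spaces and the Free Field}

Let $\mathbb{S}_N$ be the symmetrizer of this representation. The Bose Fock
space and its creation operators are
\begin{equation}
\Fock_{\mathrm{B}}:=\bigoplus_{N\geq0}\mathbb{S}_N\Hil^{\otimes N}\,,\qquad
a^*(\xi)\eta:=\sqrt{N+1}\;\mathbb{S}_{N+1}(\xi\otimes\eta)\,.
\end{equation}
The Fermi Fock space is defined in the same way with the antisymmetrizer.
For infinite statistics we take
$\Fock_\infty:=\bigoplus_N\Hil^{\otimes N}$ and
$a^*(\xi)\eta:=\xi\otimes\eta$, so that $\|a^*(\xi)\|=\|\xi\|$. Each of
these spaces is a unitary representation of $\Lor$ with an invariant vacuum
$\Omega$.

Let $\mathcal{D}$ consist of the vectors of bounded spin and bounded
particle number. If $\xi$ has bounded spin, $a^*(\xi)$ and its adjoint
$a(\xi)$ preserve $\mathcal{D}$. By construction, and by taking adjoints,
\[
h\,a^*(\xi)=a^*(h_{(1)}\xi)\,h_{(2)}\,,\qquad
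h\,a(\xi)=a\bigl(S(h_{(1)})^*\xi\bigr)\,h_{(2)}\,.
\]
From now on $\Hil$ is the massless scalar representation. Since
$(h\tr f)^*=S(h)^*\tr f^*$, the operators
\begin{equation}
\phi_k(f):=a^*(u_kf)+a(u_kf^*)
\end{equation}
define a Hermitian field on $\Fock_{\mathrm{B}}$ or $\Fock_\infty$. It is
$q^k$ times the free field at proper time $q^k$. By Theorem~\ref{th:free},
\begin{equation}
\phi_{k+1}+\phi_{k-1}=T\phi_k\,,\qquad
\langle\Omega,\phi_k(f)\phi_l(g)\Omega\rangle=\Int f\,\G_{l-k}g\,.
\end{equation}
For rotation invariant test functions, Theorem~\ref{th:stat} shows that the
vacuum expectation values of the Bose field obey the ordinary Wick theorem.

\chapter{Interacting Fields}
\label{ch:int}

\section{The Field Equation}

Let $V$ be a real polynomial, whose coefficients may depend on the proper
time. In terms of $\Phi_k:=q^k\Phi(q^k)$, the equation $\Box\Phi+V(\Phi)=0$
reads
\begin{equation}
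\label{eq:field}
\Phi_{k+1}+\Phi_{k-1}=T\Phi_k-V_k(\Phi_k)\,,\qquad
V_k(x):=\frac{\lambda^2}{[2]^2}\,q^{3k}\,V(q^{-k}x)\,.
\end{equation}
We allow any sequence of real polynomials $V_k$. As initial data we take
$\Phi_r=\phi_r$ and $\Phi_{r+1}=\phi_{r+1}$ for some $r$. The right hand
side of~\eqref{eq:field} maps Hermitian fields to Hermitian fields. So the
equation determines Hermitian fields $\Phi_k$ recursively in both directions
of time.

Products of fields preserve the shells, and $T$ moves them by one. Let $f$
lie in the $n$-th shell. For $k>l$, induction shows that $\Phi_k(f)$ is a
polynomial in finitely many operators $\Phi_l(g)$, $\Phi_{l+1}(g)$, where
$g$ lies in shells $n'$ with
\begin{equation}
\label{eq:dep}
|n-n'|<|k-l|\,.
\end{equation}
For $k<l$ the same holds with $\Phi_l$, $\Phi_{l-1}$. Taking $l=r$ or
$l=r+1$, we see that every $\Phi_k(f)$ is a polynomial in finitely many free
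field operators. No limit has to be taken.

The solution is not free in disguise. Suppose that $V_k$ has degree
$N\geq2$ and that $\Phi_k(o)\Omega$ is not a multiple of $\Omega$. The
latter holds for $k=r+1$. Assume that the vacuum expectation values for
rotation invariant test functions were Gaussian or, for infinite statistics,
semicircular. Let $p_N$ be the $N$-th orthogonal polynomial of $\Phi_k(o)$.
Then $p_N(\Phi_k(o))\Omega$ would be orthogonal to
$(\Phi_{k+1}+\Phi_{k-1}-T\Phi_k)(o)\Omega$, but not to
$V_k(\Phi_k(o))\Omega$. This contradicts~\eqref{eq:field}. We have shown

\begin{Theorem}
\label{th:int}
For Bose or infinite statistics and any real polynomials $V_k$, the field
equation~\eqref{eq:field} has a unique solution with the free initial data
at $r$, $r+1$. It consists of Hermitian, $q$-Lorentz covariant fields on
$\mathcal{D}$, and it has the domain of dependence~\eqref{eq:dep}. All
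Wightman functions
\[
\langle\Omega,\Phi_{k_1}(f_1)\cdots\Phi_{k_m}(f_m)\Omega\rangle
\]
are finite, invariant, of positive type, and polynomial in the couplings. If
$V_{r+1}$ has degree at least two, they are not quasi-free.
\end{Theorem}

\section{Causality}

\subsection{The Mirror Field}

For the rest of this chapter the statistics is infinite, so that all
$\Phi_k(f)$ are bounded. Locality then compares a field, which acts on the
left end of a tensor, with its mirror image, which acts on the right end.
For ordinary bosons the two would coincide.

Let $\tilde a^*(\xi)\eta:=\eta\otimes\xi$, and let $g^\flat:=Kg^*K^{-1}$, so
that $\int xg=\int(g^\flat)^*x$. The free mirror field is
\begin{equation}
\tilde\phi_k(g):=\tilde a^*(u_kg)+\tilde a(u_kg^\flat)\,.
\end{equation}
From $(h\tr g)^\flat=S^{-1}(h)^*\tr g^\flat$ we obtain, as before,
\begin{equation}
\label{eq:mirror}
h\,\tilde\phi_k(g)=\tilde\phi_k(h_{(2)}\tr g)\,h_{(1)}\,,\qquad
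\tilde\phi_k(g)^*=\tilde\phi_k(g^\flat)\,.
\end{equation}
Mirror fields are multiplied in the opposite order,
$(\tilde\Phi\tilde\Psi)(g):=\tilde\Psi(g_{[2]})\tilde\Phi(g_{[1]})$.
Conjugation with $K$ is an automorphism of $\A$ that preserves the integral
and commutes with $T$. Hence real polynomials and $T$ preserve both
properties~\eqref{eq:mirror}. We let $\tilde\Phi_k$ be the solution
of~\eqref{eq:field} with the initial data $\tilde\phi_r$,
$\tilde\phi_{r+1}$.

Let $\Proj$ be the projection onto $\Omega$. The only non-zero commutators
between left and right operators are
$[a(\xi),\tilde a^*(\eta)]=[\tilde a(\xi),a^*(\eta)]
=\langle\xi,\eta\rangle\Proj$. With Proposition~\ref{th:T} this gives
\[
[\phi_k(f),\tilde\phi_l(g)]=\Int f\,(\G_{l-k}-\G_{k-l})g\;\Proj\,.
\]
By Theorem~\ref{th:free}, the following canonical relations therefore hold
for $k=r$:
\begin{subequations}
\label{eq:can}
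\begin{gather}
[\Phi_l(f),\tilde\Phi_l(g)]=0\,,\qquad
\Phi_l(f)\Omega=\tilde\Phi_l(f)\Omega\,,\qquad l=k,\,k+1\,,
\label{eq:can1}\\
[\Phi_k(f),\tilde\Phi_{k+1}(g)]=\I\bigl(\Int fg\bigr)\Proj
=-[\Phi_{k+1}(f),\tilde\Phi_k(g)]\,.
\label{eq:can2}
\end{gather}
\end{subequations}

\subsection{Propagation of the Canonical Relations}

Assume~\eqref{eq:can} for some $k$. We abbreviate $\Psi:=\Phi_k$,
$\Phi:=\Phi_{k+1}$, and $R:=T\Phi-V_{k+1}(\Phi)$, so that
$\Phi_{k+2}=R-\Psi$. The same notation is used for the mirror fields.

By~\eqref{eq:can1}, we can replace the rightmost factor in
$\Phi(f_{[1]})\cdots\Phi(f_{[m]})\Omega$ by its mirror image and commute it
to the left of all remaining $\Phi$'s. Repeating this gives
\begin{equation}
\label{eq:vac}
\Phi^m(f)\Omega=\tilde\Phi^m(f)\Omega\,.
\end{equation}
Hence $\Phi_{k+2}(f)\Omega=\tilde\Phi_{k+2}(f)\Omega$. Moreover, $R$
commutes with $\tilde\Phi$ and $\tilde R$, and $\tilde R$ commutes with
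$\Phi$. This yields~\eqref{eq:can2} for $k+1$. It also shows that
$\Phi_{k+2}$ commutes with $\tilde\Phi_{k+2}$ precisely if
\begin{equation}
\label{eq:key}
[R(f),\tilde\Psi(g)]+[\Psi(f),\tilde R(g)]=0\,.
\end{equation}
The contribution of $T$ to~\eqref{eq:key} is
$\I\bigl(\int f\,Tg-\int(Tf)g\bigr)\Proj=0$. For a monomial, the Leibniz
rule gives
\begin{align*}
[\Phi^m(f),\tilde\Psi(g)]&=-\I\sum_{a+b=m-1}
\bigl(\Int f_{[2]}g\bigr)\,\Phi^a(f_{[1]})\,\Proj\,\Phi^b(f_{[3]})\,,\\
[\Psi(f),\tilde\Phi^m(g)]&=\I\sum_{a+b=m-1}
\bigl(\Int fg_{[2]}\bigr)\,\tilde\Phi^a(g_{[3]})\,\Proj\,
\tilde\Phi^b(g_{[1]})\,.
\end{align*}
We apply the terms with given $a$, $b$ to a vector $\eta$. There is a unique
sequence of matrices $v=(v_n)$ such that
$\langle\Omega,\Phi^b(x)\eta\rangle=\int xv$ for all $x\in\A$. By
Hermiticity and~\eqref{eq:vac},
\[
\langle\Omega,\tilde\Phi^b(x)\eta\rangle
=\langle\tilde\Phi^b(x^\flat)\Omega,\eta\rangle
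=\langle\Phi^b(x^\flat)\Omega,\eta\rangle
=\Int(x^\flat)^*v=\Int vx\,.
\]
Using~\eqref{eq:frob} twice in each case, we find
\[
f_{[1]}\bigl(\Int f_{[2]}g\bigr)\bigl(\Int f_{[3]}v\bigr)=fvg
=\bigl(\Int vg_{[1]}\bigr)\bigl(\Int fg_{[2]}\bigr)g_{[3]}\,.
\]
The two terms are thus $-\I\,\Phi^a(fvg)\Omega$ and
$\I\,\tilde\Phi^a(fvg)\Omega$. They cancel by~\eqref{eq:vac}. This
proves~\eqref{eq:key}, and hence~\eqref{eq:can} for $k+1$. The step to $k-1$
is the same, with $\Psi=\Phi_{k+1}$, $\Phi=\Phi_k$, and $\I$ replaced by
$-\I$.

Finally, let $f$ and $g$ lie in shells $n$ and $n'$ with
$|n-n'|\geq|k-l|>0$. By~\eqref{eq:dep}, $\Phi_k(f)$ is a polynomial in
operators $\Phi_l(x)$ and $\Phi_{l\pm1}(x)$ with $xg=0$.
By~\eqref{eq:can}, all of these commute with $\tilde\Phi_l(g)$. We conclude:

\begin{Theorem}
\label{th:causal}
For infinite statistics and any real polynomials $V_k$, the canonical
relations~\eqref{eq:can} hold at all times. If $f$ and $g$ lie in the shells
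$n$ and $n'$, then
\begin{equation}
[\Phi_k(f),\tilde\Phi_l(g)]=0\qquad\text{for}\quad|n-n'|\geq|k-l|\,.
\end{equation}
\end{Theorem}

For $g=o$ this is exactly the condition of spacelike separation found in
chapter~\ref{ch:free}. Since the boosts generate $\A$ from $o$, this case
determines the commutator everywhere.

\section{Initial Data on the Light Cone}

The hyperboloids accumulate on the light cone $\tau=0$. We want to move the
initial data there, which takes infinitely many time steps. We consider the
normal ordered cubic interaction with a mass term,
\begin{equation}
\label{eq:cubic}
\Box\Phi+m^2\Phi+g\,(\Phi^2-G_0\tau^{-2})=0\,,\qquad m,g\in\mathbb{R}\,.
\end{equation}
Here $V_k(x)=\lambda^2[2]^{-2}\bigl(m^2q^{2k}x+gq^k(x^2-G_0)\bigr)$. Let
$\Phi^{(r)}$ be the solution for which $V_l$ is replaced by zero for
$l\leq r$, and which equals $\phi$ up to time $r+1$. The recursion for the
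$T_d$ shows that
\begin{equation}
\label{eq:YF}
\Phi^{(r)}_k=\phi_k-\sum_{r<l<k}T_{k-l-1}V_l(\Phi^{(r)}_l)\,.
\end{equation}
Below, $C$ denotes constants that depend only on $q$, $m$, and $g$.

\subsection{Two Estimates}

We use the submultiplicative norm $\|\Phi\|:=\|\Phi(o)\|$. Covariance gives
$\Phi(b\tr o)=b_{(1)}\Phi(o)S(b_{(2)})$. Convergence in this norm thus
implies norm convergence of every $\Phi(f)$. For $b=t_d$ we obtain
\[
(T_d\Phi)(o)=\sum_{a,c}K_a^{-1}B^a{}_c\,\Phi(o)\,(B^a{}_c)^*\,.
\]
This is a completely positive map that sends $1$ to $[d+1]$. Therefore
$\|T_d\Phi\|\leq[d+1]\|\Phi\|$. For $l\leq0$ and fields $\Phi$, $\Psi$
within distance one of $\phi_l$, it follows that
\begin{equation}
\label{eq:lip}
\|T_{k-l-1}\bigl(V_l(\Phi)-V_l(\Psi)\bigr)\|\leq Cq^k\,\|\Phi-\Psi\|\,.
\end{equation}

The right hand side does not decay in $l$. For the term $V_l(\phi_l)$ we
therefore need a better bound. Let $U$ be the restriction of $u_l$ to the
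$d$-th shell. The numbers $G_{0,e}$ are bounded. So Theorem~\ref{th:free}
and Proposition~\ref{th:T} give
\[
\|U\|^2\leq\sum_{e\leq2d}|G_{0,e}|\,(e+1)\leq C(d+1)^2\,.
\]
Put $f:=T_do$, which is a Hermitian unit vector, and expand
$\phi_l(f_{[1]})\phi_l(f_{[2]})$ into four terms.
\begin{itemize}
\item The term $aa^*$ is a number. As a function of $f$ it is invariant, so
it equals $G_0\int f$ by principle (a).
\item The term $a^*a^*$ multiplies a tensor by $Uf_{[1]}\otimes Uf_{[2]}$.
This vector has norm at most $\|U\|^2$, since
$f\mapsto f_{[1]}\otimes f_{[2]}$ is an isometry.
\item The term $aa$ is the adjoint of the preceding one.
\item By~\eqref{eq:frob}, the term $a^*a$ acts on the first tensor factor as
$\xi\mapsto U(f\,U^*\xi)$. Its norm is at most $\|U\|^2/[d+1]$.
\end{itemize}
Hence $\|T_d(\phi_l^2-G_0)\|\leq3\|U\|^2$. Eq.~\eqref{eq:wave} gives
$\|T_d\phi_l\|\leq2\sqrt{G_0}\,(d+1)$. Together,
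\begin{equation}
\label{eq:first}
\|T_{k-l-1}V_l(\phi_l)\|\leq Cq^l(k-l)^2\,,\qquad l\leq0\,.
\end{equation}

\subsection{Convergence}

Let $y_k:=\|\Phi_k^{(r)}-\phi_k\|$. As long as $k\leq0$ and the earlier
$y_l$ are at most one, Eqs.~\eqref{eq:YF}, \eqref{eq:lip},
and~\eqref{eq:first} give
\[
y_k\leq C_1q^k+Cq^k\sum_{l<k}y_l\,,
\]
with $C_1$ independent of $r$. Choose $k_0\leq0$ such that
$2C_1q^{k_0}\leq1$ and $C\sum_{l\leq k_0}q^l\leq\frac12$. By induction,
$y_k\leq2C_1q^k$ for all $k\leq k_0$ and all $r$.

For $r'<r<k_0$ consider the finite sum
$Z:=\sum_{k\leq k_0}\|\Phi_k^{(r)}-\Phi_k^{(r')}\|$. We subtract the two
equations~\eqref{eq:YF}. The terms with $l>r$ contribute at most $Z/2$
by~\eqref{eq:lip}. The terms with $l\leq r$ are estimated
by~\eqref{eq:first} and~\eqref{eq:lip}. Thus
\[
Z\leq\frac Z2+\sum_{l\leq r}\;\sum_{l<k\leq k_0}
\bigl(Cq^l(k-l)^2+2CC_1q^{k+l}\bigr)\,.
\]
The double sum tends to zero as $r\to-\infty$. So $\Phi_k^{(r)}$ converges
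for $k\leq k_0$. The later fields are continuous functions of two
consecutive earlier ones, and converge as well.

The argument also applies to the mirror fields. For them~\eqref{eq:mirror}
gives
\[
(T_d\tilde\Phi)(o)=\sum_{a,c}K_a^{-1}B^c{}_a\,\tilde\Phi(o)\,S^{-1}(B^a{}_c)\,.
\]
This map is again completely positive, because $S^{-1}(B^a{}_c)$ is a
positive multiple of $(B^c{}_a)^*$, and it sends $1$ to $[d+1]$. In the
expansion of the square, the mixed term becomes $\xi\mapsto U((U^*\xi)f)$ on
the last tensor factor. The other estimates are unchanged.

The field equation, Hermiticity, covariance, and the relations of
Theorem~\ref{th:causal} all pass to norm limits. For $k\to-\infty$ the
variance of $\Phi_k(o)$ tends to $G_0>0$, so the argument preceding
Theorem~\ref{th:int} applies. This completes the proof of

\begin{Theorem}
\label{th:cone}
For infinite statistics and all $m,g\in\mathbb{R}$, the norm limits
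\[
\Phi_k(f)=\lim_{r\to-\infty}\Phi^{(r)}_k(f)\,,\qquad
\tilde\Phi_k(f)=\lim_{r\to-\infty}\tilde\Phi^{(r)}_k(f)
\]
exist for all $k$ and $f$. They define a Hermitian, $q$-Lorentz covariant
solution of~\eqref{eq:cubic} on the whole forward cone, which satisfies the
canonical and causal relations of Theorem~\ref{th:causal}. It approaches the
free field on the light cone, $\|\Phi_k-\phi_k\|=O(q^k)$ for $k\to-\infty$.
For $g\neq0$ it is not quasi-free.
\end{Theorem}

\appendix

\chapter{Useful Formulas}

\section{The Normalizable Solution}
\label{sec:apprec}

Inserting $f_n=q^{-n(n+1)/2}F_n$ turns~\eqref{eq:rec} into
$F_{n-1}-F_n=-q^{-2n-1}F_{n+1}$. Comparing coefficients shows that a
solution is
\begin{equation}
\label{eq:series}
f_n=q^{-n(n+1)/2}\sum_{r\geq0}a_r\,q^{-2nr}\,,\qquad
a_r:=\frac{(-1)^rq^{-r^2}}{\prod_{i=1}^r(q^{2i}-1)}\,.
\end{equation}
The series is entire in $q^{-2n}$ and tends to one for $n\to+\infty$. The
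Wronskian of two solutions of~\eqref{eq:rec} is constant. Hence any solution
that tends to zero at $+\infty$ is a multiple of~\eqref{eq:series}.

Towards $n\to-\infty$, the vector $(f_n,f_{n+1})$ is propagated by a
rotation through a right angle plus a summable error $O(q^n)$. It therefore
stays bounded and converges in the rotating frame. This
proves~\eqref{eq:asym}, and shows that $\sum_nq^{2n}f_n^2$ is finite.

\section{The Constant $\gamma$}
\label{sec:appgamma}

For $|z|=1$ we have $\sum_jG_jz^j=|\sum_nq^ne_nz^n|^2$. At $z=\I$, the sum
on the right is proportional to
\[
\sum_ra_r\sum_{n\in\mathbb{Z}}(-1)^nq^{-n(n+4r-1)/2}\,.
\]
This double series converges absolutely, since $a_r=O(q^{-2r^2-r})$ while
the moduli of the inner terms sum to $O(q^{2r^2-r})$. Each inner sum
vanishes, as the substitution $n\mapsto1-4r-n$ shows. Inserting the values
of $G_j$, we obtain
\begin{equation}
\frac1\gamma=\sum_{n\in\mathbb{Z}}\frac{(-1)^n}{[2]-q^{2n}-q^{-2n}}\,.
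\end{equation}
With $\ell=\ln q$, each denominator has modulus at least $|4n^2-1|\,\ell^2$.
Dominated convergence gives
\[
\lim_{q\to1}\frac{\ell^2}{\gamma}
=\sum_{n\in\mathbb{Z}}\frac{(-1)^n}{1-4n^2}=\frac\pi2\,.
\]

\end{document}
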